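\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{One walk, no giant: a short proof of the connectivity threshold for local public goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langtry (2025) shows that contributions to a local public good collapse when the connectivity of a random social network falls through a threshold. The proof relies on theorems about giant components and about critical random graphs. This paper gives a short proof that uses no theorem about random graphs: one switching of links reduces the question to a gambler's ruin calculation. The same calculation covers the threshold itself. There, the original statement needs an extra condition, which I identify exactly. It holds almost surely under the first stage behaviour in Langtry's model.
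\end{abstract}

People may contribute to their community because word of it reaches someone who can reward them. \citet{langtry} builds a model on this idea. A few people observe each contribution, a few people can reward it, and news travels between them through a random network. The main result, Proposition 1 of that paper, is that behaviour turns on the sign of $\sum_d d(d-2)\lambda_d$, where $\lambda_d$ is the limiting fraction of people with $d$ friends. When this sum is positive, everyone whose cost is below the reward contributes. Otherwise, nobody with a positive cost does.

The existing proof studies the largest component of the network. Above the threshold, it imports a theorem that this component is giant. At and below the threshold, it imports a bound of order $n^{2/3}$ on its size. Nearly all of the work lies in these imported results.

This paper follows the news instead. I start from all of the observers at once, and count the links along which the news has yet to travel. The count moves like a gambler's fortune, and the news stops when the gambler is ruined. Because there are many observers, the gambler starts rich, so the search never needs to be restarted. Because the rewarders are random, only the number of informed people matters, and not how they are divided among components. The proof consists of one lemma about a single step, followed by two applications of the optional stopping theorem.

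The statement in \citet{langtry} needs two corrections. First, the conclusions of its two cases are interchanged in print. I follow the order in its surrounding text and proof. Second, when the sum is exactly zero the statement is false without a further condition (Remark \ref{rem:example}). I prove it under a condition that is both necessary and sufficient. Away from this boundary I add no assumptions, and I allow more observers and rewarders than the original does.

\subsection*{Related Literature}
The only earlier proof of the result that I know is Langtry's. It takes the giant component criterion of \citet{mr} from \citet{jl}, and the $n^{2/3}$ bound from \citet{hm} and \citet{dhara}. There are other proofs of the criterion, including \citet{br} and \citet{vdh}. But the criterion alone does not give the result. Knowing that all components have size $o(n)$ is too weak when the numbers of observers and rewarders grow like a power of $n$. The argument here replaces both inputs. It also avoids the usual detour through random multigraphs, and so needs no estimate of the probability that a multigraph is simple.

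The tools are not new. The exploration is that of \citet{mr}, in the form used by \citet{hm}. Analysing an exploration by optional stopping follows \citet{np} and \citet{hm}, and the exponential martingale is the classical one for ruin problems \citep{wald}. Switchings go back to \citet{mckay}. \citet{joos} use them to explore a uniform simple graph from a set of starting vertices, and Lemma \ref{lem:step} is a bounded-degree version of that idea.

Near the threshold, the closest work is \citet{jlwh}. For a barely supercritical epidemic, they show that the chance of a large outbreak is governed by the total degree of the initial infectives multiplied by the distance from criticality. The same product appears here. Their results are sharper and allow unbounded degrees, but use delicate concentration estimates and couplings with Brownian motion. My contribution is to show that much cruder bounds, which hold on both sides of the threshold and at it, determine behaviour in Langtry's model.

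\paragraph{A Roadmap.} Section \ref{sec:model} recalls the parts of the model that are needed. Section \ref{sec:behaviour} states the result and discusses the boundary case. Section \ref{sec:conclusion} offers closing comments, and Appendix \ref{sec:proofs} contains the complete proofs.

\section{Model}\label{sec:model}
The result concerns the second stage of the game in \citet{langtry}, when degrees have already been realised. There is one game for each number of agents, $n$.

\paragraph{Network formation.} Agent $j$ has degree $d_j\in\{0,\dots,D\}$, where $D>3$ is fixed. The fraction of agents with degree $d$ converges to $\lambda_d$, and $\lambda_1>0$, as in Langtry's Condition 1. News about agent $i$ travels on a network $G(i)$, which is uniform among the simple graphs on the other $n-1$ agents with their given degrees.\footnote{Removing $i$ can leave an odd degree sum. Any repair that changes a bounded number of degrees within $\{0,\dots,D\}$ will do, such as lowering one positive degree by one.}

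\paragraph{Information spreading and rewards.} Agent $i$ has $a$ observers and $b$ rewarders. These are uniformly random subsets of the other agents, independent of each other and of $G(i)$. Their sizes may depend on $i$, and satisfy
\[
k_1n^\alpha\le a,b\le k_2n^\alpha
\]
for constants $k_1,k_2>0$ and $\alpha\in(0,\frac13)$. (Langtry requires $\alpha<\frac16$.) An agent learns of $i$'s action if she shares a component with an observer. Let $p_i$ be the probability, given the degrees, that some rewarder learns of it.

\paragraph{Preferences.} Agent $i$ chooses a contribution $x_i\in[0,1]$. The part of her payoff that depends on this choice is
\begin{equation}\label{eq:payoff}
(p_iR-C_i)\,x_i .
\end{equation}
The reward is $R>0$, and her cost $C_i$ lies in a finite set of real numbers that does not depend on $n$. Write $x_i^*$ for her optimal contribution.

\section{Behaviour in the Community}\label{sec:behaviour}
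\subsection{Contributing to Public Goods}
Define
\[
\theta=\sum_d d(d-2)\lambda_d,\qquad
\mu_n=\frac{\sum_j d_j(d_j-2)}{\sum_j d_j},\qquad
y_n=n^\alpha\max\{\mu_n,0\}.
\]
Here $\theta$ is Langtry's measure of connectivity, and $\mu_n$ is its counterpart in a finite community. Since $\mu_n\to\theta/\sum_d d\lambda_d$, we have $y_n\to\infty$ when $\theta>0$, and $y_n=0$ for large $n$ when $\theta<0$.

\begin{prop}\label{prop:main}
For all sufficiently large $n$, and for all agents $i$:
\begin{itemize}
\item[(i)] if $\theta>0$, or more generally if $y_n\to\infty$, then $x_i^*=1$ when $C_i<R$ and $x_i^*=0$ when $C_i\ge R$;
\item[(ii)] if $\theta<0$, or more generally if $y_n\to0$, then $x_i^*=1$ when $C_i\le0$ and $x_i^*=0$ when $C_i>0$.
\end{itemize}
Conversely, the conclusion of (i) holds for every choice of costs only if $y_n\to\infty$, and that of (ii) only if $y_n\to0$.
\end{prop}

Apart from the ties at $C_i=0$ and $C_i=R$, everything follows from one estimate. There are constants $c_1,c_2>0$ such that, for large $n$ and uniformly in $i$,
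\begin{equation}\label{eq:main}
\bigl(1-e^{-c_1y_n}\bigr)^2\ \le\ p_i\ \le\ 1-e^{-c_2y_n}+o(1).
\end{equation}

\paragraph{Sketching the proof to Proposition \ref{prop:main}.} Following a link to a new agent of degree $d$ uses up one link and opens $d-1$ others. While few agents are informed, the new agent is chosen almost in proportion to her degree. So the number of open links, $X_t$, is a walk with drift close to $\mu_n$, started at a height of order $n^\alpha$.

Now consider $e^{-sX_t}$. When $s$ is small relative to the drift, this falls on average, which bounds the probability of early ruin from above. When $s$ is large relative to the drift, it rises on average, which bounds that probability from below. These two choices of $s$ give the two sides of \eqref{eq:main}.

\subsection{Discussion}
\citet{langtry} assigns every degree sequence with $\theta=0$ to the low-contribution case. But at this boundary the limiting degree distribution does not determine behaviour.

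\begin{rem}\label{rem:example}
There are two sequences of communities with $\lambda_1=\frac34$ and $\lambda_3=\frac14$, and hence $\theta=0$, such that the conclusion of (i) holds in one and the conclusion of (ii) holds in the other.
\end{rem}

The gap in the original argument is the $n^{2/3}$ bound. This requires $\mu_n$ to be at most of order $n^{-1/3}$ \citep{hm}, which does not follow from $\mu_n\to0$.

The correction does not affect the way the result is used. In the first stage behaviour described by Langtry's Proposition 2 (which I do not reprove), each of two skill groups spends a fixed amount of time in the community. Degrees are then independent draws from two fixed distributions, and the extra condition is automatic.

\begin{rem}\label{rem:first}
Fix $f\in(0,1)$ and two distributions on $\{0,\dots,D\}$, each with positive mass at $1$. Suppose degrees are drawn independently, $fn+O(1)$ of them from the first distribution and the rest from the second. Then, almost surely, the conclusion of (i) holds if $\theta>0$ and the conclusion of (ii) holds if $\theta\le0$.
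\end{rem}

\section{Conclusion}\label{sec:conclusion}
An agent's incentive to contribute depends on how many people hear about her action. That number can be bounded directly, with much less work than it takes to find the size of the largest component. Doing so proves Langtry's threshold result from first principles, and shows exactly when it extends to the threshold itself.

\appendix
\section{Proofs}\label{sec:proofs}
Throughout, $n$ is sufficiently large and $\mu=\mu_n$. All constants and error terms are uniform in $i$. The proof of Proposition \ref{prop:main} uses one outside result, the optional stopping theorem: if $Z_t$ is a supermartingale up to a bounded stopping time $\sigma$, then $\E Z_\sigma\le\E Z_0$, and the reverse holds for a submartingale.

\paragraph{Following the news.} Fix $i$. Give each agent $j\neq i$ a set of $d_j$ \emph{stubs}, and number all the stubs. A perfect matching of the stubs is \emph{simple} if it creates no loops or repeated links. Each simple graph with these degrees arises from exactly $\prod_{j\ne i}d_j!$ matchings. So we may generate $G(i)$ from a uniformly random simple matching $M$.

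Initially, only the observers are \emph{informed}. A stub is \emph{open} if its owner is informed and its partner has not been revealed. At each step, take the lowest-numbered open stub, reveal its pair in $M$, and inform the owner of its partner.

After $t$ steps, let $K_t$ be the number of informed agents and $X_t$ the number of open stubs. The process ends at $\tau=\min\{t:X_t=0\}$, and $K_\tau$ is the number of agents who learn of $i$'s action. We have $K_t\le a+t$ and $X_0\le Da$. The increment $\Delta=X_{t+1}-X_t$ is $d-2$ if the step informs a new agent of degree $d$, and is $-2$ otherwise. So $|\Delta|\le D$. Write $\PP_t$ and $\E_t$ for conditioning on the observers and the first $t$ steps.

\subsection*{A Lemma on a single step}
\begin{lem}\label{lem:step}
There are constants $A,q>0$ such that, whenever $t<\tau$,
\[
|\E_t\Delta-\mu|\le AK_t/n\qquad\text{and}\qquad \PP_t(\Delta=-1)\ge 2q-AK_t/n .
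\]
\end{lem}

\begin{proof}
Given the history, $M$ is uniform among the simple matchings that contain the revealed pairs. Let $u$ be the next stub to be explored. Independently of $M$, draw $w$ uniformly from all stubs, and let $\xi$ be its owner's degree minus $2$. There are at most $Dn$ stubs, and at least $\lambda_1n/2$ belong to agents of degree one. So, with $q=\lambda_1/(4D)$,
\[
\E\xi=\mu+O(1/n)\qquad\text{and}\qquad\PP(\xi=-1)\ge2q .
\]
The $O(1/n)$ accounts for removing $i$ and repairing parity.

Let $v$ and $z$ be the partners of $u$ and $w$. If $uv$ and $wz$ are distinct unrevealed pairs, and replacing them by $uw$ and $vz$ gives a simple matching $M'$, then map $(M,w)$ to $(M',v)$. Otherwise leave $(M,w)$ fixed. This map is its own inverse, so it preserves the uniform distribution. Hence the increment $\Delta'$ computed from the resulting matching has the same conditional law as $\Delta$.

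Suppose the owner of $w$ is uninformed and, under $M$, is at distance at least $4$ from the owner of $u$. Then $wz$ is unrevealed, and each end of $uv$ is at distance at least $2$ from each end of $wz$. So the switch takes place, and $\Delta'=\xi$. For each $M$, this covers all but at most $D(K_t+D^3)$ choices of $w$. As $K_t\ge1$, we get $\PP_t(\Delta'\ne\xi)=O(K_t/n)$. Both claims follow, since $|\Delta'|,|\xi|\le D$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:main}}
\paragraph{Step 1: the lower bound in \eqref{eq:main}.} The bound is trivial unless $\mu>0$. In that case, put $m=\mu n/(2A)$ and $s=\mu/(2D^2)$, and note that $sD\le1$. Let $\sigma$ be the first time at which $X_t=0$ or $K_t\ge m$. For $t<\sigma$, Lemma \ref{lem:step} gives $\E_t\Delta\ge\mu/2$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\E_te^{-s\Delta}\le1-s\mu/2+s^2D^2=1 .
\]
So $e^{-sX_t}$ is a supermartingale up to $\sigma$. If $K_\tau<m$ then $X_\sigma=0$, and therefore
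\[
\PP(K_\tau<m)\ \le\ \E e^{-sX_\sigma}\ \le\ \E e^{-sX_0}\ \le\ e^{-\lambda_1sa/4}.
\]
For the last inequality, draw the observers one at a time. As $a=o(n)$, each has degree one with conditional probability at least $\lambda_1/2$. So each contributes a factor of at most $1-\frac{\lambda_1}{2}(1-e^{-s})\le1-\lambda_1s/4$.

If $K_\tau\ge m$, the rewarders all miss the informed agents with probability at most $(1-m/n)^b\le e^{-bm/n}$. Hence
\[
p_i\ge\bigl(1-e^{-\lambda_1a\mu/(8D^2)}\bigr)\bigl(1-e^{-b\mu/(2A)}\bigr).
\]
This gives the lower bound, because $a\mu,b\mu\ge k_1y_n$.

\paragraph{Step 2: the upper bound in \eqref{eq:main}.} Fix $\beta\in(\alpha,\frac13)$, and now put
\[
T=\lceil n^{2/3}\rceil,\qquad s=\frac4q\bigl(\max\{\mu,0\}+n^{-\beta}\bigr),\qquad r=1+\frac{qs^2}{4},\qquad\sigma=\min\{\tau,T\}.
\]
For $t<\sigma$ we have $AK_t/n\le A(a+T)/n\le n^{-\beta}\le q$. So Lemma \ref{lem:step} gives
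\begin{equation}\label{eq:down}
\E_t\Delta\le qs/4\qquad\text{and}\qquad\PP_t(\Delta=-1)\ge q .
\end{equation}
Since $e^{-s\Delta}\ge1-s\Delta+\frac{s^2}{2}\mathbf 1\{\Delta=-1\}$, it follows that $\E_te^{-s\Delta}\ge r$. So $r^{-t}e^{-sX_t}$ is a submartingale up to $\sigma$, and
\[
e^{-sDa}\ \le\ \E\bigl[r^{-\sigma}e^{-sX_\sigma}\bigr]\ \le\ \PP(\tau\le T)+r^{-T}.
\]
If $\tau\le T$, at most $a+T$ agents are informed. A union bound over the rewarders then gives
\[
p_i\ \le\ 1-e^{-sDa}+r^{-T}+\frac{b(a+T)}{n-1}.
\]
The last term is $O(n^{\alpha-1/3})$. Also $r^T\ge Tqs^2/4\ge n^{2/3-2\beta}\to\infty$. Finally, $sDa\le c_2(y_n+n^{\alpha-\beta})$ with $c_2=4Dk_2/q$. This gives the upper bound.

\paragraph{Step 3: $0<p_i<1$.} A rewarder may herself be an observer, so $p_i>0$. Next, $X_0\le Da\le T$. So by \eqref{eq:down}, with probability at least $q^{Da}$ every step equals $-1$ until the walk reaches zero. At most $a+T$ agents are then informed, which leaves room for all $b$ rewarders to be uninformed. So $p_i<1$.

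\paragraph{Summing up.} By \eqref{eq:payoff}, $x_i^*=1$ if $p_iR>C_i$ and $x_i^*=0$ if $p_iR<C_i$. By Step 3, agents with $C_i\le0$ contribute and agents with $C_i\ge R$ do not. For the remaining agents, $C_i/R$ takes finitely many values in $(0,1)$. By \eqref{eq:main}, $p_i\to1$ uniformly in $i$ if $y_n\to\infty$, and $p_i\to0$ uniformly in $i$ if $y_n\to0$. This proves (i) and (ii).

For the converse, suppose $y_n\not\to\infty$. By \eqref{eq:main}, there is an $\epsilon\in(0,1)$ with $p_i<1-\epsilon$ along a subsequence, so agents with cost $(1-\epsilon)R$ do not contribute there. Similarly, if $y_n\not\to0$, there is an $\epsilon\in(0,1)$ with $p_i>\epsilon$ along a subsequence, so agents with cost $\epsilon R$ do contribute there. \qed

\subsection*{Proof of Remark \ref{rem:example}}
Give $n_3$ agents degree three and the rest degree one, repairing parity if needed. Then $\sum_jd_j(d_j-2)=4n_3-n+O(1)$. If $n_3=\lfloor n/4+n/\ln n\rfloor$, then $\mu_n$ is positive and of order $1/\ln n$, so $y_n\to\infty$. If $n_3=\lfloor n/4\rfloor$, then $\mu_n=O(1/n)$, so $y_n\to0$. Apply Proposition \ref{prop:main}. \qed

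\subsection*{Proof of Remark \ref{rem:first}}
An average of $n$ independent variables, each lying in an interval of length $B$, differs from its mean by more than $\epsilon$ with probability at most $2e^{-2n\epsilon^2/B^2}$ \citep{hoeffding}. With $\epsilon=n^{-1/3}$, this is summable in $n$. Apply it to the variables $\mathbf 1\{d_j=d\}$ and $d_j(d_j-2)$. By the Borel--Cantelli lemma, almost surely the degree frequencies converge to the mixture $(\lambda_d)$ of the two distributions, and
\[
\frac1n\sum_jd_j(d_j-2)=\theta+O(n^{-1/3}).
\]
Repairing parity changes these averages by $O(1/n)$. So if $\theta\le0$, then $y_n=O(n^{\alpha-1/3})\to0$. Both cases now follow from Proposition \ref{prop:main}. \qed

\end{document}
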